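# Vanishing critical temperature and long-lived order in the weakly Ising-doped voter model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an opinion formation model in which a quenched fraction $p$ of agents follows the heat-bath Ising rule and the others are voters. Simulations found ferromagnetic order down to $p=0.01$ and left smaller concentrations open. We prove that for $d=2$ the critical temperature tends to zero with $p$: at any $T>0$, a sufficiently dilute system has a unique steady state, has finite susceptibility, and does not coarsen. For $d=3$, by contrast, at every $T\le1$ an ordered state keeps its magnetization for longer than any power of $1/p$.

## I. Introduction

Spin systems are widely used to describe how opinions spread in a population [1]. Two of the simplest are the Ising model, whose agents respond to all their neighbours, and the voter model, whose agents imitate one of them [2]. The first orders at low temperature and coarsens as a power of time [3]. The second coarsens only logarithmically for $d=2$ and remains disordered for $d=3$ [4].

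Lipowski, Lipowska and Ferreira introduced a quenched mixture of the two [5]. In their simulations, as little as 1% of Ising agents produced a finite-temperature transition. They asked whether this persists for every concentration $p>0$, and suggested that for $d=3$ it might not. On the complete graph, the critical temperature was later found to be independent of $p$ [6]. To our knowledge, the question on lattices has remained open.

Rigorous work on nearly linear voter models treats perturbations that are weak and act at every site [7–9]. Exact results on isolated defects concern zealots, for which the equations stay linear [10]. Neither approach applies directly here, because an Ising agent is strongly nonlinear and repeatedly hears its own opinion from the surrounding voters.

In the present paper we analyse the limit $p\to0$ without approximations. It turns out that the two-dimensional order is the more fragile one: at any fixed positive temperature it is destroyed by sufficient dilution.

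## II. Model

Each site $x\in\mathbb Z^d$ carries a spin $s_x=\pm1$. Independently with probability $p$, it belongs to the set $K$ of Ising agents, which is fixed once and for all. Every site has a Poisson clock of rate 1, and at each ring it is updated as follows.

- If $x\notin K$, draw an arrow to a uniformly chosen neighbour and copy its spin.
- If $x\in K$, draw a uniform number from $[0,1]$. Set $s_x=+1$ if it is smaller than
$$
\Big[1+\exp\Big(-\frac2T\sum_{y\sim x}s_y\Big)\Big]^{-1},\tag{1}
$$
and $s_x=-1$ otherwise.

This is the infinite-lattice version of the model of Ref. [5]. With probability $\varepsilon=1-\tanh(2d/T)$, the uniform number decides an Ising update regardless of the neighbours. We call such an update a *reset*. Its outcome is a fair coin.

We also draw arrows at Ising sites, although the dynamics ignores them. Rings, arrows and uniform numbers are together called *marks*.

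## III. Results

Let $m_x(t)$ be the mean of $s_x$ at time $t$ after an all-plus start, for a given $K$. A bar denotes the average over $K$. The critical temperature $T_c(p)$ is the supremum of those $T$ for which $\overline m(\infty)>0$. The susceptibility is $\chi=\sum_x\overline{\langle s_0s_x\rangle}$.

We use update supports, as in the work of Lubetzky and Sly [11]. Count time backwards from a moment of observation. For $t>u$, the spin of $x$ at time $u$ is a random monotone function $f^x_{u,t}$ of the configuration at time $t$. Its *support* $A^x_{u,t}$ is the set of sites on which it really depends. We omit $u$ when $u=0$. Composition of functions and spin-flip symmetry give
$$
A^x_{u,t}\subset\bigcup_{y\in A^x_{u,v}}A^y_{v,t}\quad(u\le v\le t),\qquad m_x(t)=\mathbb P(A^x_t\neq\emptyset).\tag{2}
$$
In particular, if $m_x(t)\to0$ for all $x$, every initial state converges to the same steady state.

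Following the arrows backwards produces coalescing random walks of rate 1, whose transition kernel we denote by $P_t$. Until it reaches $K$, the support of a spin is one such walk. At a ring, a voter in the support is replaced by at most the target of its arrow, and an Ising agent by at most its neighbours.

### A. d=2

**Theorem 1.** *For every $T_0>0$ there is $p_0>0$ such that the following hold for all $T\ge T_0$ and $0<p<p_0$.*

1. *For almost every $K$, all initial states converge to a unique steady state, which has zero magnetization.*
2. *$\overline m(t)\le p$ for $t\ge p^{-6}$.*
3. *After a start from independent fair spins, $\overline{|\langle s_0s_x\rangle|}\le C_p|x|^{-5/2}$ at all times and in the steady state. Thus $\chi$ stays bounded.*

*In particular, $T_c(p)\to0$ as $p\to0$.*

We first show that any finite group of Ising agents forgets its initial state (Lemma 4). We then show that it reduces the mean size of a support (Lemma 5). Finally, we pass to a positive concentration.

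In Lemmas 1–5, $K$ is a fixed finite nonempty set and $0<T\le\infty$. Constants $c,C$ may depend on both. We write $K^+$ for $K$ together with its neighbours, $\|x\|$ for the maximum norm, and $B(x,\ell)=\{y:\|y-x\|\le\ell\}$.

We need several known facts about planar walks. The local limit theorem gives $P_t(x,y)\le C/(1+t)$ and $\int_0^tP_u(0,0)\,du\asymp\ln t$ [12]. Comparing mean occupation times, we obtain
$$
\mathbb P_x(\text{visit }K\text{ during }[a,b])\le\frac C{\ln b}\sum_{z\in K}\int_a^{2b}P_u(x,z)\,du.\tag{3}
$$
The probability $h_t(x)$ of reaching $K$ by time $t$ satisfies
$$
\sum_xh_t(x)\sim\frac{\pi t}{\ln t},\qquad\sum_xh_t(x)^2\le\frac{Ct}{\ln^2t}.\tag{4}
$$
For a single site, the first relation is the Dvoretzky–Erdős formula for the mean range [13]. It extends to $K$ because a walk in $K$ visits any given point of $K$ within time $\sqrt t$ with probability tending to one. The second relation follows from Eq. (3).

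Let $\xi_{u,t}$ be the set of positions at time $t$ of the coalescing walks started from all sites at time $u$. Then [14,15]
$$
\rho_t:=\mathbb P(x\in\xi_{0,t})\sim\frac{\ln t}{\pi t},\qquad\mathbb P(x,y\in\xi_{0,t})\le\rho_t^2\quad(x\ne y).\tag{5}
$$
If the walks start only from $B(0,t^{\gamma/2})$, with $\gamma<1$ fixed, their number at time $t$ is tight as $t\to\infty$ [16].

Finally, let $W,W'$ be independent walks, and suppose that $\mathbb P(W_a=y)\le b$ for all $y$. Summing over $W_a$ gives, for $v\ge2$,
$$
\mathbb P(W\text{ meets }W'\text{ during }[a,a+v]\mid W')\le b\,R(W'),\qquad\mathbb E R^n\le C_n(v/\ln v)^n.\tag{6}
$$
Here $R(W')$ is the conditional mean range of $W-W'$ over that interval. The moment bound follows from Jensen's inequality and the Markov property, which bounds the $n$th moment of a range by $n!$ times the $n$th power of its mean.

By Eqs. (4) and (5), coalescing walks arrive at $K$ at a rate of at most about $1/t$. This rate is familiar from studies of persistence [17]. Its prefactor is exactly 1, and resets lower it just enough to produce regenerations.

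**Lemma 1.** *For $1\le v\le t$, with probability at least $1-C(v/t)^{\varepsilon/2}$, all supports $A^x_t$ are contained in $\xi_{t-v,t}$.*

*Proof.* Start a walk from every site and stop it at the first ring it meets in $K$. Call the stop *active* if this ring is not a reset. Let $Q(t)$ be the probability that there is no active stop up to time $t$. We first prove that, with $\theta=1-\varepsilon/2$,
$$
Q(u)\le C(t/u)^\theta Q(t)\qquad(0<u\le t,\ t\ge1).\tag{7}
$$

Choose $\delta>0$ so small that $a:=(1-\varepsilon)\delta/(1-2\delta)<1-\kappa$, where $\kappa=(1+\delta)^{-\theta}$. Choose $j$ with $(1+\delta)^{-j}\le\delta$. Put $t_n=t_0(1+\delta)^n$, and let $Q_n$ be the probability of no active stop in $(t_0,t_n]$, with $Q_n=1$ for $n\le0$.

Given the marks up to $t_n$, an active stop in $(t_n,t_{n+1}]$ has probability at most $(1-\varepsilon)\Lambda_n$, where
$$
\Lambda_n=\sum_{x\in\xi_{t_{n-j},t_n}}h_{\delta t_n}(x).
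$$
By Eqs. (4) and (5), $\mathbb E\Lambda_n\le\delta/(1-\delta)+o(1)$ and $\operatorname{Var}\Lambda_n=O(1/\ln t_n)$. Hence $\zeta:=\sup_{n\ge0}\mathbb P(\Lambda_n>\delta/(1-2\delta))$ tends to zero as $t_0\to\infty$. Since $\Lambda_n$ is independent of the marks up to $t_{n-j}$,
$$
Q_{n+1}\ge(1-a)Q_n-\zeta Q_{n-j}.
$$
Fix $t_0$ such that $\zeta\le(1-a-\kappa)\kappa^j$. Induction then gives $Q_{n+1}\ge\kappa Q_n$.

Clearly $Q(t_n)\le Q_n$. Conversely, consider the event that the stopped walks lying outside $K$ at time $t_0$ have no active stop up to $t_n$. It has probability at least $Q_n$ and is independent of the marks of $K$ up to $t_0$. Require in addition that all rings in $K$ up to $t_0$ are resets, which costs a constant factor. Require also that the next ring of each site of $K$ is a reset. Conditionally on clocks and arrows, this multiplies the probability by at least $\varepsilon^{|K|}$. Thus $Q(t_n)\ge cQ_n$, and Eq. (7) follows because $Q$ is decreasing.

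Now fix $t$. Let $D_u$ be the set of sites whose walk, started at time $t-u$, has an active stop by time $t$. As $u$ increases, $D_u$ is a time-homogeneous Markov chain started from $\emptyset$. Indeed, voters copy membership along arrows, and an Ising site belongs to $D_u$ after a ring unless that ring is a reset. Moreover, $\mathbb P(D_u=\emptyset)=Q(u)$.

Put $U(t)=\int_0^tQ$. By the strong Markov property,
$$
U(t)-U(v)\le\mathbb P(D_u=\emptyset\text{ for some }u\in[v,t])\,U(t).
$$
Equation (7) and $U(t)\ge tQ(t)$ give $U(v)/U(t)\le C(v/t)^{\varepsilon/2}$. If $D_u=\emptyset$ with $u\ge v$, each $A^y_{t-u,t}$ is empty or is one point of $\xi_{t-v,t}$. Equation (2) completes the proof. ∎

Take $v=\sqrt{wt}$ and add the probability, at most $\rho_v\sum_xh_w(x)$, that a walk from $\xi_{t-v,t}$ reaches $K$ within time $w$. This yields
$$
\mathbb P(A^x\text{ meets }K\text{ during }[t,t+w])\le C(w/t)^{\varepsilon/4}\qquad(w\ge2).\tag{8}
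$$

The next two lemmas count walks. Let $Y_v$ be the set of positions at time $2v$ of the coalescing walks started from all points of $K^+\times[0,v]$.

**Lemma 2.** *For $v=2^j$ with $j\ge1$, we have $\mathbb E\sum_{x\in Y_v}(1+|x|^2/v)\le Cj$.*

*Proof.* Put $N(v)=\mathbb E|Y_v|$ and $M(v)=v^{-3}\,\mathbb E\sum_{x\in Y_v}|x|^6$. Both are finite, since new walks appear only at rings in $K^+$. The set $Y_{2v}$ arises from two copies of $Y_v$, each moved for a time at most $2v$. From $|x+y|^6\le2|x|^6+C|y|^6$ we get
$$
M(2v)\le\tfrac12M(v)+CN(v).
$$
Splitting $Y_v\subset\xi_{v,2v}$ at radius $b\sqrt v$ gives $N(v)\le Cb^2\ln v+b^{-6}M(v)$. For a large fixed $b$, therefore, $M(2v)\le\frac34M(v)+C\ln v$. Hence $M$ and $N$ are both $O(\ln v)$. ∎

**Lemma 3.** *Let $k$ be large, and let $n\ge2$ walks start within distance $4\cdot2^{k/2}$ of the origin. The mean number lost by coalescence up to time $2^k$ is at least $cn^2/(n+k)$.*

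*Proof.* Use independent numbered walks, and delete each one when it meets an undeleted walk with a smaller number. Join two walks by an edge if they meet during $[2^{k-1},2^k]$. At least one end of every edge is deleted, so the loss is at least the number of isolated edges.

Two walks spend a mean time at least $c$ together in this interval, and a mean time at most $Ck$ after their first meeting. An edge thus has probability at least $c/k$. By Eq. (6), two adjacent edges have probability at most $C/k^2$. The mean number of isolated edges is therefore at least $cn^2/k-Cn^3/k^2$. This proves the claim for $n\le c'k$ with $c'$ small. For larger $n$, apply the same argument within disjoint groups of size $\lfloor c'k\rfloor$. ∎

We can now show that Ising agents cannot sustain an opinion through its echo in the voter medium.

**Lemma 4.** *For every $z\in K$, $m_z(t)\to0$.*

*Proof.* Let $\mu$ be the steady state reached from the all-plus start. Let $F_t(\sigma)$ be the mean of $s_z$ a time $t$ after a start from $\sigma$. We have $F_t\le m_z(t)$ and $\int F_t\,d\mu=m_z(\infty)$, so $F_t\to m_z(\infty)$ in $L^1(\mu)$.

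For large $t$, put
$$
k=\ln t,\qquad\tau=t/k^7,\qquad B=B(0,k\sqrt t).
$$
Call $\sigma$ *negative* if $P_\tau\sigma(x)>0$ for at most $t/k^3$ sites $x\in B$. It suffices to prove two statements:

(a) $F_{t+\tau}(\sigma)\le o(1)$ uniformly over negative $\sigma$;

(b) $\mu(\sigma\text{ is negative})\ge c$ for all large $t$.

*Proof of (a).* The support $A^z_t$ is covered by walks started from $K^+$ at time 0 or at rings in $K$. Their mean number is $O(t)$, and each leaves $B$ with probability $O(e^{-ck^2})$. By Lemma 1, with probability $1-o(1)$ the support thus lies in $\Xi=\xi_{t-t/k,t}\cap B$.

The set $\Xi$ has density $\rho\le Ck^2/t$. Continue independent walks from it for a time $\tau$. By Eqs. (4) and (5), two of them meet with probability at most $C\rho^2|B|\tau=O(1/k)$, and one of them reaches $K$ with probability at most $C\rho\tau=o(1)$. Also, $\Xi$ contains a site with $P_\tau\sigma>0$ with probability at most $\rho t/k^3=O(1/k)$.

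Up to an error $o(1)$, we may therefore evaluate $f^z_t$ at independent spins with nonpositive means, independent of $f^z_t$. By monotonicity, the resulting mean is at most its value for fair spins. That value is zero by symmetry.

*Proof of (b).* Construct $\sigma$ with law $\mu$ from the marks of the whole past. Put $t_1=tk^3$ and $t_2=t^{1+\alpha}$, with $\alpha>0$ to be fixed. Let $D$ be the set of sites whose walk, started at time 0, visits $K$ by time $t_2$. Define $D'$ likewise for walks started at time $t_1$. Set
$$
Z=P_\tau\mathbf 1_D,\qquad Z'=P_{\tau+t_1}\mathbf 1_{D'}.
$$
Equation (3) gives $\mathbb EZ'(0)\le C\alpha$. For $x\in B$, the total variation distance between $P_{\tau+t_1}(x,\cdot)$ and $P_{\tau+t_1}(0,\cdot)$ is at most $C|x|/\sqrt{t_1}=o(1)$. We can thus fix $\alpha$ so that $Z'\le1/24$ throughout $B$ with probability at least $9/10$. Condition on marks in $(t_1,t_2]$ for which this holds.

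For $x\in B$, the moment $\mathbb EZ(x)^n$ is the probability that $n$ independent samples from $P_\tau(x,\cdot)$ all lie in $D$. Build their coalescing walks up to time $t_1$ from independent walks $W_1,\dots,W_n$. Sample $i$ can lie in $D$ only if $W_i$ meets one of $W_1,\dots,W_{i-1}$, visits $K$, or ends in $D'$. Given the preceding walks, this has probability at most
$$
\sum_{j<i}J(W_j)+O(\ln k/k)+\tfrac1{24},
$$
where $J(W_j)$ is the conditional probability of meeting $W_j$.

Apply Eq. (6) to the intervals $[l\tau,(l+1)\tau]$, $0\le l\le k^{10}$, with $b=C/((l+1)\tau)$. By Minkowski's inequality, every fixed $L^r$ norm of $J$ is $O(\ln k/k)$. Hence $\mathbb P(J>k^{-1/2})\le Ck^{-12}$. For $n=\lceil3\log_2k\rceil$, successive conditioning now gives
$$
\mathbb EZ(x)^n\le12^{-n}+Cnk^{-12},\qquad\text{so}\qquad\mathbb P(Z(x)>1/3)\le Ck^{-6}.
$$
Since $|B|\le Ck^2t$, with conditional probability $1-o(1)$ at most $t/k^3$ sites of $B$ have $Z>1/3$.

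Remove the conditioning. By tightness [16], there is a constant $M$ such that, with probability at least $9/10$, the walks from $B(0,2k\sqrt t)$ have merged into at most $M$ walks by time $t_2$. All these events hold together with probability at least $1/2$.

By recurrence, each of those walks that has not yet visited $K$ later meets a ring there. With conditional probability at least $(\varepsilon/2)^M$, the first such ring is a reset to $-1$ for all of them. In that case $P_\tau\sigma\le2Z-1+o(1)$ on $B$, and $\sigma$ is negative. ∎

A support therefore survives only rarely. If its mean size were large, it would be very large whenever it survived, and coalescence would then reduce it. The next lemma makes this precise.

**Lemma 5.** *For every $z\in K$ there is a time $t$ with $\mathbb E|A^z_t|<1/4$.*

*Proof.* Let $e_k$ be an independent exponential time of mean $2^k$, and put $g_k(x)=\mathbb Eh_{e_k}(x)$. In law, $e_{k+1}$ equals $e_k$ with probability $1/2$ and $e_k+e'$ otherwise, where $e'$ is an independent copy of $e_{k+1}$.

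As in Eq. (3),
$$
g_k(x)\le\frac Ck\sum_{z\in K}\int_0^\infty e^{-u/2^k}P_u(x,z)\,du.
$$
Together with $P_u\le C/(1+u)$, this gives, for a walk $X$ and $i\in\{k,k+1\}$,
$$
\sum_xg_k(x)\le\frac{C2^k}k,\qquad\mathbb E_xg_{k+1}(X_{e_i})\le\frac{C_0}k,\qquad g_{k+1}\le g_k+\frac{C_0}k.\tag{9}
$$
The third bound follows from the second and the decomposition of $e_{k+1}$. With $A=A^z_{e_k}$ and maxima over $z\in K$, define
$$
N_k=\max\mathbb E|A|,\qquad G_k=\max\mathbb E\sum_{x\in A}g_k(x),\qquad S_k=2^{-k}\max\mathbb E\sum_{x\in A}|x|^2.
$$
By Lemma 4, $q_k:=\max\mathbb P(A\ne\emptyset)\to0$.

*Step 1: $N_k/k$, $G_k$ and $S_k/k$ tend to zero.* Give a site the weight $g_k(x)+(1+2^{-k}|x|^2)/k$. For $j\le k$, Eq. (9) gives $g_k\le g_j+C_0(k-j)/j$, while $g_k\le g_j$ for $j>k$. Also $\rho_{2^j}\sum_xg_j(x)\le C$. By Lemma 2, the mean weight of $Y_{2^j}$ is thus at most $C(1+k-j)$ for $j\le k$, and at most $C4^{j-k}$ for $j>k$.

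Every point of $A$ is the position of a walk emitted from $K^+$, either at time 0 or when a site of $K$ in the support rang. Fix $u$. By Eq. (9) and lack of memory, the walks emitted up to time $u$ have mean total weight at most $C_u/k$.

Put each later walk into group $j\ge1$ if its age at time $e_k$ lies in $[2^j,2^{j+1}]$. This group is empty unless the support meets $K$ after time $u$ within the corresponding window. By the strong Markov property at the first such meeting, the group is then dominated by a fresh copy of $Y_{2^j}$.

The meeting has probability at most $m_z(u)$. For $j\le k$ its probability is also at most $C2^{-(k-j)\varepsilon/4}$, by Eq. (8) averaged over $e_k$. For $j>k$ it is at most $\mathbb P(e_k\ge2^j)=\exp(-2^{j-k})$. In the same way, walks of age below 2 contribute at most $C2^{-k\varepsilon/4}$. Sum over $j$, let $k\to\infty$, and then let $u\to\infty$. Lemma 4 and dominated convergence prove the claim.

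*Step 2: contraction.* During the extra time $e'$, the points of $A$ move as coalescing walks. Let $\Delta$ be the number lost by coalescence. The mean number that reach $K$ is at most $\Gamma=G_k+C_0N_k/k$. By lack of memory, each of them starts a support distributed as $A^{z'}_{e_{k+1}}$ for some $z'\in K$. Equations (2) and (9) yield
$$
\begin{aligned}
(1-\Gamma/2)\,N_{k+1}&\le\max\big(\mathbb E|A|-\tfrac12\mathbb E\Delta\big),\\
(1-\Gamma/2)\,G_{k+1}&\le\tfrac12\Gamma+C_0N_k/(2k),\\
(1-\Gamma/2)\,S_{k+1}&\le\tfrac12(S_k+N_k).
\end{aligned}\tag{10}
$$

Let $\delta$ be small and $k$ large. Suppose that for some $y\in[1/4,\delta k]$,
$$
N_k\le y,\qquad kG_k\le4C_0y,\qquad S_k\le4y.\tag{11}
$$
We claim that Eq. (11) then holds at $k+1$ with $y'=y-y^2/k$. We have $\Gamma\le5C_0y/k\le5C_0\delta$. The last two right-hand sides in Eq. (10) are at most $3C_0y/k$ and $5y/2$, which gives the claim for $G$ and $S$.

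For $N$, it suffices to show that for each $z$
$$
\mathbb E|A|-\tfrac12\mathbb E\Delta\le y-(5C_0+1)y^2/k.\tag{12}
$$
This is immediate if $\mathbb E|A|\le y/2$. Otherwise, let $n$ count the points of $A$ within distance $4\cdot2^{k/2}$ of the origin. The bound on $S_k$ gives $y/4\le\mathbb En\le y$. The Cauchy–Schwarz inequality gives
$$
\mathbb E\frac{n^2}{n+k}\ge\frac{(\mathbb En)^2}{\mathbb En+kq_k}.
$$
Apply Lemma 3 on the event $e'\ge2^k$ and subtract the term with $n=1$. We obtain
$$
\mathbb E\Delta\ge c\,\frac{y^2}k\left[\frac1{16(\delta+q_k)}-16q_k\right].
$$
For small $\delta$ and large $k$, this proves Eq. (12).

By Step 1, we can start the iteration with $y=\delta k$ at some large $k$. Since $\sum1/k$ diverges, $y$ eventually falls below $1/4$. Then $\mathbb E|A^z_{e_k}|<1/4$, so the same holds at some deterministic time. ∎

It remains to treat a random $K$, which contains rare, slowly relaxing regions. We use a multiscale argument of the type developed by Klein for the contact process [18].

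*Proof of Theorem 1.* Put $t_\ell=\exp(\ell^{2/3})$. Call $x$ *$\ell$-good* if, with probability at least $1-\ell^{-10}$, its support becomes empty by time $t_\ell$ without leaving $B(x,\ell)$. This depends only on $K\cap B(x,\ell)$. Let $\pi_\ell$ be the probability that a site is not $\ell$-good.

*A local stopping rule.* In Lemma 5, stop the support at time $t$ or on leaving $B(z,r)$, whichever comes first. Its size is at most one plus three times the number of rings in $K$ up to $t$. By dominated convergence, the stopped support has mean size below $1/2$ for all large $r$. This mean is determined by a finite Markov chain and is continuous in $1/T$.

Starting from $r_0=0$, choose $r_{j+1}>r_j$ so that such a rule works with radius $r_{j+1}$ for every set $K$ with $z\in K\subset B(z,r_j)$. Stop at $r_*=r_{160}$. Only finitely many rules are involved, so they remain valid for nearby values of $1/T$. By compactness of $[0,1/T_0]$, it is enough to work in one such neighbourhood.

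Now let $K$ be arbitrary, and suppose that $z\in K$ and $|K\cap B(z,r_*)|\le160$. Then one of the annuli $r_j<\|y-z\|\le r_{j+1}$ contains no Ising site, so one of the rules applies to $z$.

*The first scale.* Let $p$ be small and $\ell=\lceil p^{-8}\rceil$. Require that each site of $B(0,\ell)$ has at most 160 Ising sites within distance $r_*$, and at least one within distance $1/p$. This fails with probability at most $C\ell^2(p^{161}+e^{-1/p})\le\ell^{-17}$.

In such an environment, a walk in $B(0,\ell)$ reaches $K$ within time $p^{-2}$ with probability at least $c/\ln(1/p)\ge p$. Hence a walk from $B(0,\ell/2)$ reaches $K$ within time $p^{-4}$, after at most $2p^{-4}$ jumps, except with probability $Ce^{-1/p}$. When it does, we apply the stopping rule.

Say that a support fails if it leaves $B(0,\ell)$ or is nonempty at time $p^{-6}$. Let $\phi_n$ be the supremum of the failure probability over starting sites and times with $\|x\|,u\le3np^{-4}$. Equation (2) gives
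$$
\phi_n\le Ce^{-1/p}+\tfrac12\phi_{n+1}\qquad(n\le1/p).
$$
Hence $\phi_0\le\ell^{-10}$. This proves statement 2 and shows that $\pi_\ell\le\ell^{-17}$.

*Larger scales.* We show that, for large $\ell$ and $L=\ell^4$, the bound $\pi_\ell\le\ell^{-17}$ implies $\pi_L\le L^{-17}$. The constants here depend only on $T_0$.

Let $V$ be the set of sites of $B(0,L)$ that are not $\ell$-good. It contains eight sites at mutual distances above $2\ell$ with probability at most $(9L^2\ell^{-17})^8\le L^{-17}$. Otherwise $V$ is covered by seven boxes of radius $2\ell$. We prove that the origin is then $L$-good.

Let $\psi(x)$ be the probability that $A^x$ leaves $B(0,L)$ by time $t_L$. If $x$ is $\ell$-good and $B(x,\ell+1)\subset B(0,L)$, then Eq. (2) gives
$$
\psi(x)\le(2\ell+3)^2\ell^{-10}\max_{B(x,\ell+1)}\psi\le\tfrac12\max_{B(x,\ell+1)}\psi.
$$
There is an integer $r$ such that the annulus $\big|\|y\|-r\big|\le L/20$ lies in $B(0,L)$ and avoids $V$, with $r\ge L/20$. Iterating, we find $\psi(y)\le2^{-\ell^3/30}$ for $\|y\|=r$.

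The part of $A^0$ outside $B(0,r-1)$ is covered by supports started at sites with $\|y\|=r$, at the rings of their inner neighbours. Consequently
$$
\psi(0)\le8L\,t_L\,2^{-\ell^3/30}\le\tfrac12L^{-10}.
$$

To exclude survival inside $B(0,L)$, cut time into stretches of length $1+t_\ell$. In the first unit of a stretch, require the following:

- the sites of $V$ ring once each, in order of increasing first coordinate;
- each of these rings is a reset or, for a voter, an arrow to the right;
- no neighbour of $V$ outside $V$ rings.

This has probability at least $\exp(-C\ell^2\ln\ell)$ and leaves no point of the support in $V$. The supports of all good sites of $B(0,L)$ then vanish within time $t_\ell$ with probability at least $1-9L^2\ell^{-10}\ge1/2$. There are $\lfloor t_L/(1+t_\ell)\rfloor$ independent stretches, and $t_L=\exp(\ell^{8/3})$. Survival inside the box therefore also has probability at most $\frac12L^{-10}$, and the origin is $L$-good.

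*Conclusion.* Let $\ell_0=\lceil p^{-8}\rceil$ and $\ell_{n+1}=\ell_n^4$. By the Borel–Cantelli lemma, almost surely each site is $\ell_n$-good for all large $n$. Thus $m_x(t)\to0$, which is statement 1.

For statement 3, choose $n$ with $2\ell_n<\|x\|\le2\ell_{n+1}$. Unless its support leaves the box of radius $\ell_n$ around it, each of $s_0,s_x$ is determined by the marks and initial spins in that box. The two boxes are disjoint and both spins have mean zero. Hence
$$
\overline{|\langle s_0s_x\rangle|}\le C(\ell_n^{-10}+\ell_n^{-17})\le C|x|^{-5/2}.\qquad∎
$$

### B. d=3

On the cubic lattice, statement 2 of Theorem 1 fails with any power of $p$ in place of $p^{-6}$.

**Theorem 2.** *For every $N$ there is $p_N>0$ such that $\overline m(t)\ge0.98$ whenever $0<p<p_N$, $T\le1$ and $t\le p^{-N}$.*

In this subsection time runs forwards. Let $\eta_t(x)$ be the indicator of $s_x=-1$, and put $u_0=1/200$. We first show that a single Ising agent suppresses a small minority.

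**Lemma 6.** *Let $K=\{0\}$. There is $t_0$ such that, for all $T\le1$ and $\tau\ge0$, if $P_\tau\eta_0\le u_0$ everywhere, then $\mathbb E\eta_t(0)\le0.94u_0$ for $t\ge\tau+t_0$.*

*Proof.* Let $h(x)$ be the probability that a walk from $x$ ever visits the origin. At a neighbour of the origin it equals $r=0.3405\ldots<0.35$ [19]. Take the suprema of $\mathbb E\eta_t(x)$ and $\mathbb E\eta_t(x)\eta_t(y)$ over all admissible $T,\tau,\eta_0,t$, and let $a(x)$ and $b(x,y)$ be their limits as $t_0\to\infty$. Tracing the walks backwards gives
$$
a(x)\le u_0+h(x),\qquad b(x,y)\le u_0^2+h(x-y)+h(x)+h(y).\tag{13}
$$
Conditioning on the last ring at $x$ shows that $a$ is subharmonic off the origin. Hence $a\le U:=\max(u_0,a(0))$.

If $n$ neighbours are minus, an Ising agent becomes minus with probability $w(n)=[1+e^{(12-4n)/T}]^{-1}$. For $T\le1$ and $n=0,\dots,6$,
$$
w(n)\le10^{-5}+\frac n4,\qquad w(n)\le10^{-5}+\frac n{2000}+\frac{n(n-1)}{12}.\tag{14}
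$$
Let $\mathcal L_x$ denote the average over the neighbours of $x$, multiplied by $3/2$ if $x=0$. Condition on the last ring at $x$ or $y$ and use the first bound in Eq. (14). For $x\ne y$,
$$
2b\le\mathcal L_xb+\mathcal L_yb+10^{-5}U\,\mathbf 1\{x=0\text{ or }y=0\}.
$$

The function
$$
V(x,y)=U\big[h(x-y)+1.1\,h(x)h(y)+u_0(1+2h(x))(1+2h(y))\big]
$$
satisfies the reverse inequality. Indeed, for $x\ne y$ it is harmonic in each nonzero variable, while
$$
\begin{aligned}
V(0,y)&=U\big[2.1\,h(y)+3u_0(1+2h(y))\big],\\
\mathcal L_xV(0,y)&\le U\big[2.08\,h(y)+2.55u_0(1+2h(y))\big].
\end{aligned}
$$
Also $V\ge U\ge b$ on the diagonal.

Iterate the inequality for $b-V$ along two walks $X,Y$, moving a randomly chosen one at each step. By Eq. (13), after $j$ steps
$$
b-V\le\mathbb E\big[(3/2)^D\big(h(X_j-Y_j)+h(X_j)+h(Y_j)\big)\big],
$$
where $D$ is the total number of departures from the origin. The factor $(3/2)^D$ is integrable because $3r/2<1$. By transience, the right-hand side tends to zero, so $b\le V$.

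By harmonicity, the average of $h(x-y)$ over distinct neighbours $x,y$ of the origin is $(6r-1)/5<0.22$. The second bound in Eq. (14) now gives
$$
a(0)\le10^{-5}+0.003U+\tfrac52U\big[0.22+1.1(0.35)^2+u_0(1.7)^2\big]<0.93U.
$$
Thus $U=u_0$ and $a(0)<0.93u_0$. ∎

*Proof of Theorem 2.* We may take $N\ge2$. Since influence spreads at finite speed, we may replace $\mathbb Z^3$ by a torus of side $\lceil p^{-N-1}\rceil$, with an error $o(1)$ as $p\to0$. Put $\tau=p^{-0.01}$ and $R=p^{-0.6}$. Call an Ising site *crowded* if another one lies within distance $\tau^2$, and *isolated* otherwise.

Suppose a cube of side $R$ contains $n$ crowded sites. With one partner each, they form a set of $n'\in[n,2n]$ Ising sites that has at most $n'/2$ clusters at range $\tau^2$. This has probability at most $C_n(pR^{3/2}\tau^6)^n=C_np^{n/25}$. So, with probability $1-o(1)$, every cube of side $R$ contains at most a constant number of crowded sites. With probability $1-o(1)$, every cube of side $p^{-0.4}$ also contains an Ising site. Fix such a $K$.

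Let a walk from $x$ make its first visit to $K$ after time $\tau$ at site $z$ and time $\tau+v$, and let $\nu$ be the law of $(z,v)$. On $\mathbb Z^3$ we have $P_t(x,y)\le Ct^{-3/2}e^{-|x-y|/\sqrt t}$ for $t\ge1$ [12]. Therefore, at a time $t\ge\tau$, the walk is at a crowded site with probability at most $C(t^{-3/2}+R^{-3})$, and in $K$ with probability at most $C\tau^{-3/2}$. In particular, any time interval of length $\tau$ has $\nu$-mass at most $C\tau^{-1/2}$.

In each period of length $p^{-0.8}$, the walk reaches $K$ with probability at least $cp^{0.4}$. Hence $\nu(v>p^{-1.5})=o(1)$, and the crowded sites have total $\nu$-mass at most $C(\tau^{-1/2}+p^{0.3})+o(1)=o(1)$.

Let $q_v(y)$ be the probability that the walk is at $y$ at time $\tau+v$ and has avoided $K$ since time $\tau$. The voter drift is linear and $\eta_0=0$. Dynkin's formula for $\sum_yq_{t-u}(y)\eta_u(y)$, $0\le u\le t$, thus gives
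$$
P_\tau\eta_t(x)=\int_{v\le t}\eta_{t-v}(z)\,d\nu(z,v)+M.\tag{15}
$$
Here $M$ is the final value of a martingale with jumps at most $C\tau^{-3/2}$ and predictable quadratic variation at most $\int_0^t\sum_yq_v(y)^2\,dv\le C\tau^{-1/2}$. By Freedman's inequality [20], $\mathbb P(M>u_0/50)\le e^{-c\sqrt\tau}$.

Let $I_n$ be the part of the integral in which $z$ is isolated and $t-v\in[n\tau,(n+1)\tau)$, and let $\nu_n$ be the corresponding mass. Then $0\le I_n\le\nu_n\le C\tau^{-1/2}$ and $\sum\nu_n\le1$. For $n\ge2$, let $\hat I_n$ be the conditional mean of $I_n$ given the history up to time $(n-2)\tau$. Azuma's inequality, applied to each class of $n$ modulo 3, gives
$$
\mathbb P\Big(\sum_{n\ge2}(I_n-\hat I_n)>u_0/50\Big)\le3e^{-c\sqrt\tau}.
$$

Over a time $3\tau$, an isolated agent is unaffected by the other Ising agents with probability $1-o(1)$. If $P_\tau\eta_{(n-2)\tau}\le u_0$ everywhere, Lemma 6 therefore gives $\hat I_n\le0.95u_0\nu_n$. The crowded sites and the terms $n=0,1$ contribute $o(1)$ to Eq. (15).

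Consequently, the probability that $P_\tau\eta_t(x)>u_0$, although the bound held everywhere at all earlier multiples of $\tau$, is at most $4e^{-c\sqrt\tau}$. The number of sites and of such times is polynomial in $1/p$. A union bound and translation invariance give $\overline{\mathbb E\eta_t(0)}\le u_0+o(1)$, uniformly for $t\le p^{-N}$. Thus $\overline m(t)\ge0.99-o(1)$. ∎

## IV. Conclusions

We have shown that the two-dimensional order found in Ref. [5] does not survive arbitrary dilution at any positive temperature. This answers the question raised there at fixed $T$. It also separates the square lattice from the complete graph, where $T_c$ does not depend on $p$ [6]. For $d=3$, the ordering action of a single Ising agent outweighs its noise in a temperature range that does not shrink with $p$.

There is no conflict with the simulations, since our $p_0$ is not explicit and may be very small. A heuristic estimate, which we have not proved, suggests that it is. A majority rule differs from imitation only when it compares at least three unrelated opinions, and three planar walks stay apart up to time $t$ with probability of order $\ln^{-3}t$ [21]. Balancing this at $t\approx1/p$ against the noise $\varepsilon\approx2e^{-8/T}$ suggests that $T_c(p)$ decreases only like $1/\ln\ln(1/p)$.

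In terms of opinion formation, a rare conformist in a planar population nearly always faces unanimous neighbours. Such an agent has little to correct, and its occasional mistakes dominate. In three dimensions, local disagreement remains common, so the conformist keeps correcting it.

Theorem 2 concerns long but finite times, and we have not proved that $T_c(p)>0$ for $p<1$ in either dimension. The rate at which $T_c(p)$ vanishes for $d=2$ and the zero-temperature coarsening exponents also remain open.
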